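# The indices of Fano foliations

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $X$ be a *normal* complex projective variety of dimension $n\ge 2$. A *foliation of rank $r$* on $X$, with $0<r<n$, is a saturated subsheaf $\mathcal F\subset T_X$ of rank $r$ that is closed under the Lie bracket. Its canonical divisor is defined by $\mathcal O_X(-K_{\mathcal F})\simeq\det\mathcal F$. The foliation is *Fano* if $-K_{\mathcal F}$ is $\mathbf Q$-Cartier and ample. Its *index* $\iota$ is then the largest rational number such that $-K_{\mathcal F}\sim_{\mathbf Q}\iota H$ for some Cartier divisor $H$. If the general leaf is algebraic, we write $d$ for the degree of its closure with respect to $H$.

One always has $\iota\le r$, and equality forces $X$ to be a generalized cone. This goes back to Wahl [Wa83] in rank one, and was extended by Araujo, Druel and Kovács [ADK08], Araujo and Druel [AD14], and Höring [Hö14]. Liu [Liu23] replaced $r$ by the algebraic rank in this inequality. He also constructed Fano foliations in dimension $n$ of every positive rational index at most $n-2$, and of index $n-2+1/a$ for every positive integer $a$. This left open which other numbers between $n-2$ and $n-1$ are indices.

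We answer this question by determining, in every rank, all pairs $(\iota,d)$ with $\iota>r-1$.

**Theorem.**— *Let $\mathcal F$ be a Fano foliation of rank $r$ and index $\iota>r-1$ on a normal complex projective variety of dimension $n$. Then its general leaf is algebraic and*
$$\iota\le r-1+\frac1d .$$
*Equality holds if $r=n-1$ and $d=1$. It also holds if $\mathcal F$ has log canonical singularities.*

*Conversely, let $0<r<n$ and $d\ge1$ be integers, and let $c$ be a rational number with $r-1<c\le r-1+1/d$. If $r=n-1$ and $d=1$, assume that $c=r$. Then some $\mathbf Q$-factorial normal projective variety of dimension $n$ carries a Fano foliation of rank $r$ and index $c$ whose general leaf has degree $d$.*

The proof uses the algebraicity criterion of Bost [Bo01] and Bogomolov–McQuillan [BM16], and then takes place on the family of leaves. This method is found in [Dr04] for rank one and in [AD13] for arbitrary rank. We show that exactly one exceptional divisor meets the general leaf. If $-\delta$ is its discrepancy, then $\delta\ge1$ and $\iota=r-1+(2-\delta)/d$.

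**Corollary.**— *The set of indices of Fano foliations of rank $r$ on normal complex projective varieties of dimension $n$ is*
$$\mathbf Q\cap(0,r]\quad\text{if } r\le n-2,\qquad\qquad \Big(\mathbf Q\cap\big(0,n-\tfrac32\big]\Big)\cup\{n-1\}\quad\text{if } r=n-1 .$$
*Every value is attained on a $\mathbf Q$-factorial variety.*

Thus every rational number in $(n-2,n-\frac32]$ is an index, and no number in $(n-\frac32,n-1)$ is.

The indices of log canonical Fano varieties of a given dimension satisfy the ascending chain condition [HMX14]. This fails for foliations, even when the underlying variety is klt.

**Proposition.**— *For all $n\ge2$ and $m\ge 2$, there is a $\mathbf Q$-factorial klt Fano variety of dimension $n$ with a Fano foliation of codimension one and index*
$$n-2+\frac{m-1}{2m-1}.$$

We do not determine the exact set of indices that occur on klt varieties.

## 1. Foliations

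**(1.1)** We shall use the following results. Here $X$ is a normal projective variety of dimension $n$ and $H$ is an ample Cartier divisor.

**(a)** *A subsheaf $\mathcal G\subset T_X$ of rank $s<n$ satisfies $c_1(\mathcal G)\cdot H^{n-1}\le sH^n$.* If $X$ is not a projective space, this holds because $\Omega_X\otimes H$ is generically nef with respect to $H$ (*see* [Hö14]). On projective space it follows from Bott's formula.

**(b)** *Suppose that every nonzero torsion-free quotient of a foliation $\mathcal F$ has positive degree with respect to $H$. Then the general leaf is algebraic, with rationally connected closure.* Indeed, $\mathcal F$ is ample on a general complete intersection curve of large degree by [Fl84], so [BM16] applies (*see* also [KST07], Theorem 1).

**(c)** *Let $p:T\to B$ be a surjective morphism with connected fibres from a normal projective variety to a smooth curve. Let $\Delta$ be an effective $\mathbf Q$-divisor such that $K_T+\Delta$ is $\mathbf Q$-Cartier and $(T,\Delta)$ is klt over the generic point of $B$. Then $-(K_{T/B}+\Delta)$ is not nef and big* (*see* [AD13], Theorem 5.1).

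**(d)** *A derivation of a finitely generated integral $\mathbf C$-algebra preserves its integral closure* (*see* [Se66]).

We also recall that the fibres of a morphism $T\to B$ as in (c) become reduced after a finite base change followed by normalization. By Abhyankar's lemma, it suffices to take the ramification indices divisible by the multiplicities of the components of the corresponding fibres.

**(1.2)** Let $\mathcal F$ be a foliation of rank $r$ on $X$, and suppose that $mK_{\mathcal F}$ is Cartier for some $m>0$. Let $X^\circ$ be the open set where $X$ is smooth and $\mathcal F$ is a subbundle of $T_X$. Its complement has codimension at least two. Let $A_1,\dots,A_j$ be effective Cartier divisors on $X$, with $0\le j<r$, and put $s=r-j$.

Consider a normal projective variety $T$ of dimension $s+1$, a surjective morphism $p:T\to B$ with reduced fibres onto a smooth curve, and a morphism $e:T\to X$. Assume that:

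- the morphism $(p,e):T\to B\times X$ is finite and birational onto its image;
- for general $t\in T$, the point $e(t)$ lies in $X^\circ$, the $A_i$ cut the leaf through $e(t)$ transversally at that point, and $e$ maps the germ at $t$ of the fibre of $p$ isomorphically onto this intersection.

Adjunction identifies $\omega_{T/B}^{\otimes m}$ with $e^*\mathcal O_X(m(K_{\mathcal F}+\sum A_i))$ on a dense open subset of $T$. Let $m\Delta_T$ be the divisor of this rational map from the first sheaf to the second. Then
$$K_{T/B}+\Delta_T\sim_{\mathbf Q}e^*\Big(K_{\mathcal F}+\sum A_i\Big).$$

The next lemma is a variant of [Dr04, Lemme 1.2] and of the lifting of Pfaff fields in [ADK08] and [AD14].

**Lemma 1.3.**— *The divisor $\Delta_T$ is effective.*

*Proof.*— Let $D\subset T$ be a prime divisor. Choose an affine open set $V\subset X$ meeting $e(D)$, on which $A_i$ has an equation $a_i$ and $\mathcal O_X(-mK_{\mathcal F})$ has a generator $v$.

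The morphism $p$ is smooth at the generic point of $D$, and $(p,e)_{|D}$ is generically an immersion. Hence there are $f_1\in\mathcal O_{T,D}$ and $f_2,\dots,f_s\in\mathcal O(V)$ such that $df_1\wedge\dots\wedge df_s$ generates $\omega_{T/B}$ at that point. Indeed, if $D$ dominates $B$, take for $f_1$ an equation of $D$ and for the other $f_i$ coordinates on $D$ relative to $B$. If $D$ is vertical, take coordinates on $D$. The coefficient of $D$ in $m\Delta_T$ is the order along $D$ of the rational function
$$\varphi=\big\langle v,\ (df_1\wedge\dots\wedge df_s\wedge da_1\wedge\dots\wedge da_j)^{\otimes m}\big\rangle .$$

Extracting an $m$-th root of $v$ gives a finite cover $\widehat V\to V$, with $\widehat V$ normal, which is étale over $V\cap X^\circ$. Over that open set $v=w^{\otimes m}$, where $w$ is a regular $r$-vector field tangent to the leaves. Contract $w$ with $df_2\wedge\dots\wedge df_s\wedge da_1\wedge\dots\wedge da_j$. By normality, the resulting vector field extends to a derivation $\partial$ of $\mathcal O(\widehat V)$. We regard it as a derivation on $B\times\widehat V$.

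Let $W$ be the image of $e^{-1}(V)$ in $B\times V$. Let $\widehat W\subset B\times\widehat V$ be an irreducible component of its inverse image that dominates $W$. The field $\partial$ is tangent to the leaves and annihilates the $a_i$, so it is tangent to $\widehat W$ at a general point. It therefore preserves the prime ideal of $\widehat W$. By (1.1)(d), it is regular on the normalization of $\widehat W$, which is finite and surjective over $e^{-1}(V)$. Thus $\partial f_1$ is regular above the generic point of $D$. Since $\varphi=\pm(\partial f_1)^m$, the function $\varphi$ has no pole along $D$. ∎

## 2. Fibred surfaces

**Proposition 2.1.**— *Let $S$ be a normal projective surface, $S\to B$ a morphism onto a smooth curve, and $\Gamma\subset S$ a section. Assume that $\Gamma$ is contracted by a generically finite morphism from $S$ to a projective variety. Let $\Delta$ be an effective $\mathbf Q$-divisor such that $K_{S/B}+\Delta$ is $\mathbf Q$-Cartier and has degree zero on $\Gamma$. Then the coefficient $\delta$ of $\Gamma$ in $\Delta$ is at least $1$.*

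*Proof.*— Let $\nu:S'\to S$ be the minimal resolution, and write
$$K_{S'/B}+\Delta'=\nu^*(K_{S/B}+\Delta).$$
Since $K_{S'}$ is $\nu$-nef, the negativity lemma shows that $\Delta'$ is effective. The strict transform $\Gamma'$ of $\Gamma$ is a section, so $K_{S'/B}\cdot\Gamma'=-\Gamma'^2$. It follows that
$$0=(K_{S'/B}+\Delta')\cdot\Gamma'\ge(\delta-1)\,\Gamma'^2 .$$
The curve $\Gamma'$ has degree zero on a nef and big divisor. Hence $\Gamma'^2<0$ by the Hodge index theorem, and $\delta\ge1$. ∎

## 3. Hilbert polynomials

The two lemmas of this section use the classical method of counting the zeros of a Hilbert polynomial (*see* [Fu90]).

**Lemma 3.1.**— *Let $V$ be a smooth projective variety of dimension $s\ge1$, and let $L$ be a nef and big divisor on $V$. If $H^0(V,K_V+tL)=0$ for $1\le t\le s-1$, then*
$$(K_V+(s-1)L)\cdot L^{s-1}=-2\chi(\mathcal O_V).$$

*Proof.*— By Kawamata–Viehweg vanishing, the polynomial $\chi(K_V+tL)$ vanishes at $t=1,\dots,s-1$. Thus
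$$\chi(K_V+tL)=\frac1{s!}\,(L^st+b)\prod_{i=1}^{s-1}(t-i)$$
for some number $b$. Evaluating at $t=0$ and using Serre duality gives $b=-s\chi(\mathcal O_V)$. Comparing the coefficient of $t^{s-1}$ with the Riemann–Roch formula gives
$$b-\binom s2L^s=\frac s2\,K_V\cdot L^{s-1}.$$
These two equalities prove the lemma. ∎

**Lemma 3.2.**— *Let $P$ be a normal projective variety of dimension $r\ge1$ with $K_P$ $\mathbf Q$-Cartier, and let $L$ be an ample Cartier divisor. If $-K_P\sim_{\mathbf Q}cL$ and $(c-r+1)L^r=2$, then $P$ is klt.*

*Proof.*— Let $\mathcal J$ be the multiplier ideal of $(P,0)$. Since $c>r-1$, Nadel vanishing shows that $\mathcal J(tL)$ has no higher cohomology for $t\ge-(r-1)$. It has no sections for $t<0$. Therefore
$$\chi(\mathcal J(tL))=\frac1{r!}\,(L^rt+b)\prod_{i=1}^{r-1}(t+i)$$
for some number $b$. The support of $\mathcal O_P/\mathcal J$ has codimension at least two, so this polynomial has the same two leading coefficients as $\chi(\mathcal O_P(tL))$. This gives
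$$b+\binom r2L^r=\frac r2\,cL^r,$$
that is, $b=r$. Hence $h^0(\mathcal J)=\chi(\mathcal J)=1$, and $\mathcal J=\mathcal O_P$. ∎

## 4. Weighted hypersurfaces

**(4.1)** Put $q=n-r$. Consider a weighted projective space with coordinates $x_0,\dots,x_q$ of weight $1$, and $r+1$ further coordinates of weights $w_0,\dots,w_r$. Its open subset $\{x\neq0\}$ is the total space of $\bigoplus\mathcal O_{\mathbf P^q}(w_i)$.

Let $X=\{f=0\}$ be an irreducible hypersurface. Let $U\subset X\cap\{x\ne0\}$ be an open set on which the derivatives of $f$ with respect to the last $r+1$ coordinates have no common zero. Suppose that $X\setminus U$ has codimension at least two in $X$. Then the affine cone over $X$ is normal by Serre's criterion, and so is $X$.

The projection $U\to\mathbf P^q$ is smooth and defines a foliation $\mathcal F$ of rank $r$ on $X$. On $U$ we have an exact sequence
$$0\to\mathcal F\to\bigoplus\mathcal O(w_i)\to\mathcal O(\deg f)\to0,$$
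so that
$$\det\mathcal F\simeq\mathcal O_X\Big(\sum w_i-\deg f\Big).$$

We shall use two remarks.

- If the graded coordinate ring of $X$ is factorial, then $X$ is $\mathbf Q$-factorial.
- Suppose that $-K_{\mathcal F}\sim_{\mathbf Q}cH$, where $c>0$ and $H$ is an ample Cartier divisor of degree one on some curve. Then the index is exactly $c$, as one sees by intersecting any other such relation with that curve.

**Example 4.2.**— Let $d\ge2$, $m\ge1$ and $1\le k<dm$ be integers, and put $N=dm-k$. Give $y$ weight $m$ and $z_1,\dots,z_r$ weight $N$. Take
$$f=x_1^kz_1+g-y^d,\qquad
g=\begin{cases}x_0^kz_2&\text{if } r\ge2,\\ x_0^{dm}+x_2^{dm}&\text{if } r=1,\ q\ge2,\\ x_0^{dm}&\text{if } r=q=1.\end{cases}$$

On $X$, the equations $x=0$ imply $y=0$. Hence $H=\mathcal O_X(N)$ is invertible, generated by the $x_i^N$ and the $z_i$. The open set $U=X\setminus\{x_1=y=0\}$ satisfies the conditions of (4.1), because its complement $\{x_1=y=g=0\}$ has codimension two in $X$. We obtain
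$$-K_{\mathcal F}\sim_{\mathbf Q}cH,\qquad c=r-1+\frac{m-k}{dm-k}.$$
As $k/m$ runs through $\mathbf Q\cap(0,d)$, the number $c$ runs through all rational numbers less than $r-1+1/d$. We keep only the parameters for which $c>0$.

The index is $c$. For $r\ge2$, a line in $\{x=y=0\}\simeq\mathbf P^{r-1}$ has degree one. For $r=1$, the curve $\{x_1=\dots=x_q=0,\ y=x_0^m\}$ has degree one.

Over $\{x_1\neq0\}$ one can solve for $z_1$, so the fibres of the projection are affine spaces. On the closure of a general fibre, $(x_1^N:z_1:\dots:z_r)$ is a morphism of degree $d$ onto $\mathbf P^r$. The general leaf therefore has degree $d$.

It remains to check that $X$ is $\mathbf Q$-factorial. Unless $r=q=1$, the polynomial $g-y^d$ is irreducible, so $x_1$ is a prime element of the coordinate ring. Inverting $x_1$ gives a localization of a polynomial ring. The coordinate ring is then factorial by Nagata's criterion.

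If $r=q=1$, then $X$ is a rational surface with $\omega_X\simeq\mathcal O_X(k-m-2)$ and $k<m$. Hence $H^2(X,\mathcal O_X)=0$. For a resolution $\nu:X'\to X$ we have $H^1(X',\mathcal O_{X'})=0$, and the Leray sequence gives $R^1\nu_*\mathcal O_{X'}=0$. Thus $X$ has rational singularities, and it is $\mathbf Q$-factorial by [Lip69].

**Example 4.3.**— Assume that $q\ge2$. Let $N\ge 1$ and $1\le k<rN$ be integers. Give $z_0,\dots,z_r$ weight $N$, and take
$$f=x_0^kz_0+x_1^kz_1-x_2^{N+k}.$$
The complement of $U=X\setminus\{x_0=x_1=0\}$ is $\{x_0=x_1=x_2=0\}$, which has codimension two in $X$. With $H=\mathcal O_X(N)$, (4.1) gives
$$-K_{\mathcal F}\sim_{\mathbf Q}\Big(r-\frac kN\Big)H .$$
Lines in $\{x=0\}\simeq\mathbf P^r$ have degree one, so the index is $r-k/N$. This takes every rational value in $(0,r)$.

The equation is linear in the $z_i$, so the general leaf has degree one. The coordinate ring is factorial by Nagata's criterion, again applied to $x_1$.

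**Example 4.4.**— Let $d\ge1$ and $X=\mathbf P(1,1,d,\dots,d)$, with coordinates $x,y,z_1,\dots,z_{n-1}$. Put $H=\mathcal O_X(d)$.

The fields $\partial_y,\partial_{z_1},\dots,\partial_{z_{r-1}}$ are independent modulo the Euler field outside $\{x=z_r=\dots=z_{n-1}=0\}$, which has codimension at least two. They define a foliation
$$\mathcal F\simeq\mathcal O_X(1)\oplus\mathcal O_X(d)^{\oplus r-1}.$$
A coordinate curve $\mathbf P(1,d)$ has degree one, so the index is $r-1+1/d$. The morphism $(x^d:y^d:z_1:\dots:z_{r-1})$ shows that the general leaf has degree $d$. For $r=n-1$ these are the values already obtained in [Liu23].

## 5. Proofs of the results

**(5.1)** Let $\mathcal F$ be a Fano foliation of rank $r$ on $X$, with $-K_{\mathcal F}\sim_{\mathbf Q}\iota H$ and $\iota>r-1$. Pull-backs of $H$ will also be denoted by $H$.

**(5.2)** *The family of leaves.*— Let $\mathcal G\subset\mathcal F$ be a saturated subsheaf of rank $s<r$. By (1.1)(a),
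$$c_1(\mathcal F/\mathcal G)\cdot H^{n-1}\ge(\iota-s)H^n>0 .$$
By (1.1)(b), the general leaf is algebraic, with rationally connected closure.

Let $Y$ be the normalization of the subvariety of the Chow variety whose general point is the closure of a general leaf. Let $Z$ be the normalization of the universal cycle (*see* [AD13], §3). We have morphisms
$$p:Z\to Y,\qquad e:Z\to X,$$
where $e$ is birational and $(p,e)$ is finite. The general fibre $P$ of $p$ is the normalization of the closure of a leaf. Thus $H_{|P}$ is ample, of degree $d$.

Over a smooth dense open subset of $Y$, the canonical divisor of the foliation induced on $Z$ is $K_{Z/Y}$. After shrinking that subset, we can write
$$K_{Z/Y}+\sum_E\delta_EE\sim_{\mathbf Q}e^*K_{\mathcal F}$$
over it. Here $E$ runs through the $e$-exceptional prime divisors that dominate $Y$, and $-\delta_E$ is the discrepancy of $\mathcal F$ along $E$. Restricting to $P$ gives
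$$K_P+\Delta_P\sim_{\mathbf Q}-\iota H,\qquad\Delta_P=\sum_E\delta_EE_{|P}.$$

**(5.3)** *Passing to a surface.*— We show that $\delta_E\ge1$ for every $E$.

Let $z$ be a general point of $E$, and put $x=e(z)$. Near $z$, the morphisms $p$ and $p_{|E}$ are smooth, and $e$ embeds the complement of $E$ into $X^\circ$. Moreover, $e$ restricts to an immersion at $z$ of the fibre of $p_{|E}$, which has dimension $r-1$. Choose effective Cartier divisors $A_1,\dots,A_{r-1}$ through $x$ whose equations give coordinates at $z$ on this fibre.

Since $E$ is exceptional, it contains an irreducible curve through $z$ that is contracted to $x$. Let $B$ be its normalization. The map $B\to Y$ is not constant, because $(p,e)$ is finite.

The fibre product $Z\times_YB$ has a tautological section, contained in the pull-backs of all the $A_i$. Near the general point of this section, these pull-backs cut out a surface that is smooth over $B$. Its fibres meet the pull-back of $E$ transversally, exactly along the section.

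Let $S$ be the normalization of the closure of this surface, and let $\Gamma\subset S$ be the section. After a finite base change and normalization, we may assume that $S\to B$ has reduced fibres. The conditions of (1.2) hold with $j=r-1$. By Lemma 1.3,
$$K_{S/B}+\Delta_S\sim_{\mathbf Q}e^*\Big(K_{\mathcal F}+\sum A_i\Big),\qquad\Delta_S\ge0 .$$
By the transversality just noted, $\Gamma$ has coefficient $\delta_E$ in $\Delta_S$.

The morphism $S\to X$ contracts $\Gamma$. It is generically finite, because $S\to Z$ is finite and its image meets the locus where $e$ is an isomorphism. Proposition 2.1 gives $\delta_E\ge1$.

**(5.4)** *The degree formula.*— Let $\widetilde P\to P$ be a resolution. Since $\Delta_P$ is effective, we have for $t\le r-1$
$$(K_{\widetilde P}+tH)\cdot H^{r-1}=(t-\iota)d-\Delta_P\cdot H^{r-1}<0 .$$
Hence $K_{\widetilde P}+tH$ has no sections for these $t$. As $\widetilde P$ is rationally connected, $\chi(\mathcal O_{\widetilde P})=1$. Lemma 3.1 gives
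$$(K_{\widetilde P}+(r-1)H)\cdot H^{r-1}=-2, \tag{1}$$
or equivalently
$$(\iota-r+1)\,d+\Delta_P\cdot H^{r-1}=2. \tag{2}$$

Suppose that $\Delta_P=0$. Then $P$ is klt, by (2) and Lemma 3.2. Take a nonconstant map $B\to Y$ from a smooth projective curve through a general point of $Y$. Let $T$ be the normalization of the component of $Z\times_YB$ that dominates $B$. We may assume that $T\to B$ has reduced fibres. Lemma 1.3, with $j=0$, gives
$$-(K_{T/B}+\Delta_T)\sim_{\mathbf Q}\iota H,$$
where $\Delta_T$ is effective and vertical. The pair $(T,\Delta_T)$ is klt over the generic point of $B$, because the general fibre is klt. The divisor $H$ is nef and big on $T$, because $T\to X$ is generically finite. This contradicts (1.1)(c).

Thus there is at least one divisor $E$. For each of them, $E_{|P}\cdot H^{r-1}$ is a positive integer and $\delta_E\ge1$. On the other hand, (2) gives $\Delta_P\cdot H^{r-1}<2$. So there is exactly one $E$, and $E_{|P}\cdot H^{r-1}=1$. With $\delta=\delta_E$, we conclude that
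$$\iota=r-1+\frac{2-\delta}{d},\qquad 1\le\delta<2 .$$
This proves the inequality of the Theorem. If $\mathcal F$ is log canonical, all its discrepancies are at least $-1$. Then $\delta=1$, and equality holds.

**(5.5)** *Leaves of degree one in codimension one.*— Suppose that $r=n-1$ and $d=1$. Then $Y$ is a smooth curve, of genus $\gamma$ say. Every fibre of $p$ has degree one with respect to the $p$-ample Cartier divisor $H$, so no fibre has a multiple component. The canonical divisor of the induced foliation is therefore $K_{Z/Y}$ on the whole of $Z$, and it differs from $e^*K_{\mathcal F}$ by an $e$-exceptional divisor. On a resolution $\widetilde Z$ of $Z$, this gives
$$K_{\widetilde Z}\cdot H^{n-1}=-\iota H^n+2\gamma-2. \tag{3}$$

By (1), the general fibre $\widetilde P$ of $\widetilde Z\to Y$ satisfies
$$(K_{\widetilde P}+tH)\cdot H^{r-1}=t-r-1<0\qquad\text{for } t\le r=n-1 .$$
Hence $H^0(\widetilde Z,K_{\widetilde Z}+tH)=0$ for $1\le t\le n-1$.

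Since $\widetilde P$ is rationally connected, every holomorphic form on $\widetilde Z$ comes from $Y$. So $\chi(\mathcal O_{\widetilde Z})=1-\gamma$, and Lemma 3.1 applied to $\widetilde Z$ yields
$$(K_{\widetilde Z}+(n-1)H)\cdot H^{n-1}=2\gamma-2 .$$
Together with (3), this reads $(n-1-\iota)H^n=0$. Thus $\iota=n-1$.

**(5.6)** *Realization of the indices.*— Example 4.4 realizes $c=r-1+1/d$ for every $d\ge1$. The smaller values of $c$ are realized by Example 4.2 when $d\ge2$, and by Example 4.3 when $d=1$ and $r\le n-2$. This completes the proof of the Theorem. ∎

We turn to the Corollary. The bound $\iota\le r$ follows from (1.1)(a). If $r\le n-2$, Examples 4.3 and 4.4 give every rational number in $(0,r]$.

Let $r=n-1$. If $\iota>n-\frac32$, the Theorem forces $d=1$, and then $\iota=n-1$. Example 4.2 with $d=2$ gives every rational number in $(0,n-\frac32)$. Example 4.4 with $d=2$ and $d=1$ gives $n-\frac32$ and $n-1$. ∎

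For the Proposition, take $q=k=1$, $d=2$ and $m\ge2$ in Example 4.2. The variety $X$ is $\mathbf Q$-factorial, and the index is $n-2+\frac{m-1}{2m-1}$. The divisor $K_{\mathcal F}-K_X$ has class $\mathcal O_X(2)$, so $-K_X$ is ample. The equation of $X$ is
$$x_1z_1+x_0^{2m}=y^2\quad\text{if } n=2,\qquad\qquad x_1z_1+x_0z_2=y^2\quad\text{if } n\ge3 .$$
The open set $\{x\ne0\}$ is smooth. The rest of $X$ is covered by the charts $\{z_i\neq0\}$. Each chart is the quotient of the affine variety $\{f=0,\ z_i=1\}$ by a cyclic group acting freely in codimension one. That affine variety is smooth for $i\le2$. For $i\ge3$ it is the product of an affine space and the cone over a smooth three-dimensional quadric. It is klt in both cases, and hence so is $X$ (*see* [KM98], Proposition 5.20). ∎
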